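\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}

\title{An explicit approximation of optimal weak order two for super-linear stochastic functional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For stochastic functional differential equations (SFDEs) with general delays, the known rates of weak convergence do not exceed one. We construct an explicit derivative-free scheme that moves at two random times in each step, and prove that it has weak order two for smooth functionals of the whole path. The delays may be given by arbitrary finite measures, the noise may be degenerate and non-commutative, and both coefficients may grow super-linearly in the present state. We also show that the order is optimal: no random piecewise polynomial with $N$ knots has worst-case weak error $o(N^{-2})$, and with deterministic knots the order is at most one. Two examples illustrate the results.
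\end{abstract}

\section{Introduction}

Stochastic functional differential equations (SFDEs) describe noisy systems with memory in population dynamics, finance and control; see \cite{Mao,Moh}. The quantity of interest is often the expectation of a functional of the solution, and it usually has to be computed by simulation. We consider the SFDE
\begin{equation}\label{sfde}
\begin{cases}
\mathrm dx(t)=f(x_t)\dd t+g(x_t)\dd B(t),&t\in[0,T],\\
x(t)=\xi(t),&t\in[-\tau,0].
\end{cases}
\end{equation}
Here $\C=C([-\tau,0];\R^n)$, $f:\C\to\R^n$, $g:\C\to\R^{n\times d}$, $\xi\in\C$, $B$ is a $d$-dimensional Brownian motion, and $x_t(\theta)=x(t+\theta)$ for $\theta\in[-\tau,0]$. Our aim is to determine how small the weak error $|\E F(Y)-\E F(x)|$ can be made by a numerical path $Y$ with stepsize $\Delta=T/N$.

Weak order one is well understood. It was proved for the Euler scheme by Buckwar and Shardlow \cite{BS} for a linear distributed delay in the drift, by Cl\'ement, Kohatsu-Higa and Lamberton \cite{CKL} through a duality method, and by Buckwar, Kuske, Mohammed and Shardlow \cite{BKMS} for several delays in both coefficients. Chen, Dang, Hong and Song \cite{CDHS} obtained order one, uniformly in time, for an implicit scheme with super-linear dissipative drift and Lipschitz diffusion. For scalar equations without delay, Kov\'acs and Lindner \cite{KL} proved order one for smooth functionals of the whole path.

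Without delay, and for functions of $x(T)$, schemes of weak order two are classical \cite{KP}. With delay, the proposals known to us concern discrete delays. Weak Taylor schemes go back to K\"uchler and Platen \cite{KuP}; see \cite{BKMS} for comments on their justification, and \cite{ABW} for a later scheme of this type. And\`o, Breda and William \cite{ABW} recently gave a derivative-free method for commensurable delays that are multiples of the stepsize. They support its order two by experiments, state it as a conjecture, and leave general functional dependence for future work. We know of no scheme with a proved order above one for general delays, even when the coefficients have bounded derivatives. An equation outside all of these results is
\begin{equation}\label{ex}
\begin{split}
\mathrm dx(t)={}&\Big(x(t)-x^5(t)+\int_{-1}^0x(t+\theta)\,\kappa(\mathrm d\theta)\Big)\mathrm dt\\
&+\big(x^2(t)+x(t-1)\big)\dd B^1(t)+\sin x(t-\sqrt2)\dd B^2(t),
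\end{split}
\end{equation}
where $\kappa$ is the Cantor measure on $[-1,0]$.

There is a simple obstruction. A path interpolated on a fixed grid misses fluctuations of variance of order $\Delta$ between the grid points. A delay or a test functional that reads the path there can detect this. We remove the defect by letting the path move only at two random times in each step. The results are as follows.
\begin{itemize}
\item We give an explicit scheme that evaluates $(f,g)$ at $2d+3$ segments per step and has weak error $O(\Delta^2)$ for smooth path-dependent functionals (Theorem \ref{main}). No relation between the stepsize and the delays is needed.
\item On path space, order two cannot be exceeded by any piecewise polynomial approximation, even with freely chosen random knots. With deterministic knots, order one cannot be exceeded (Theorem \ref{low1}).
\item For our class of initial data, order two is also optimal for the first two moments of $x(T)$, among algorithms that read $N$ values of $\xi$ (Theorem \ref{low2}).
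\end{itemize}

Several known devices enter the construction. Difference quotients and moment-matching substitutes for iterated integrals are standard \cite[Chapters 14 and 15]{KP}. Random evaluation times are used for strong approximation in \cite{KW}, and random jump times in \cite{ZZ}. We control super-linear growth by the radial truncation of \cite{BIK,LMY}, which Li, Mao and Song \cite{LMS} applied to the strong approximation of SFDEs. The new ingredients are a pair of dependent noise vectors that matches the second-order terms at random times, and an estimate on the influence of a single time step (Theorem \ref{loc}).

Section \ref{S2} contains the hypotheses and the estimates for the exact solution. Section \ref{S3} defines the scheme and proves its order. Section \ref{S4} gives the lower bounds, and Section \ref{S5} the examples.

\section{Preliminary results}\label{S2}

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm and $\|\cdot\|$ for the supremum norm. The $L^p(\Omega)$ norm of a random vector, or of the supremum norm of a random path, is $\|\cdot\|_p$. The columns of $g$ are $g_\alpha$, and the indices $\alpha,\beta$ run over $1,\dots,d$. For an integer $N\ge T$ put $\Delta=T/N$, $t_k=k\Delta$ and $I_k=[t_k,t_{k+1}]$. Let
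\[
\X=C([-\tau,T];\R^n),\qquad \X_k=\{y\in\X:\ y\text{ is constant on }[t_k,T]\}.
\]
We regard $\xi$ as an element of $\X_0$.

Let $\mu$ be a probability measure on a compact interval $I$. A map $\Psi$ from $C(I;\R^n)$ to a Euclidean space is called \emph{$\mu$-smooth} if it is infinitely Fr\'echet differentiable and there are constants $K_j$ such that $|\Psi(\phi)|\le K_0(1+\|\phi\|)^{K_0}$ and
\begin{equation}\label{dom}
|D^j\Psi(\phi)[\psi_1,\dots,\psi_j]|\le K_j(1+\|\phi\|)^{K_j}\Big(\int|\psi_1|\dd\mu\Big)\prod_{i=2}^j\|\psi_i\|,\qquad j\ge1.
\end{equation}
The following hypotheses are in force in Sections \ref{S2} and \ref{S3}.

\medskip
\textbf{(A1).} The maps $f$ and $g$ are $\mu$-smooth for a probability measure $\mu$ on $[-\tau,0]$.

\textbf{(A2).} For every $p\ge1$ there is $K'_p$ such that, for all $\phi,\psi\in\C$,
\begin{equation}\label{mono}
2\psi(0)^TDf(\phi)\psi+p|Dg(\phi)\psi|^2\le K'_p\Big(|\psi(0)|^2+\int|\psi|^2\dd\mu\Big).
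\end{equation}

\textbf{(A3).} The initial path $\xi$ is H\"older continuous with exponent $1/2$.

\textbf{(A4).} The functional $F:\X\to\R$ is $\nu$-smooth for a probability measure $\nu$ on $[-\tau,T]$.
\medskip

The letter $L$ stands for constants that may change from line to line. They may depend on $n,d,T,\|\xi\|$, the constants in (A1)--(A4), and the order of the derivative or moment considered. They depend neither on the discretization nor on $\mu$ and $\nu$.

\begin{remark}\label{form}
Let $\mu_1,\dots,\mu_l$ be finite signed measures, and let $h,h_1,\dots,h_l$ be smooth functions all of whose derivatives grow at most polynomially. Then
\[
\Psi(\phi)=h\Big(\int h_1(\phi(\theta))\,\mu_1(\mathrm d\theta),\dots,\int h_l(\phi(\theta))\,\mu_l(\mathrm d\theta)\Big)
\]
is $\mu$-smooth with $\mu$ proportional to $\sum_i|\mu_i|$. So (A1) allows discrete, distributed and singular delays, and (A4) allows functions of finitely many values and time averages of the path. Hypothesis (A2) holds in particular if \eqref{dom} holds for $Df$ and $Dg$ without the polynomial factor.
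\end{remark}

Inequality \eqref{mono} is preserved when the pair $(Df(\phi),Dg(\phi))$ is averaged over $\phi$, because its left side is convex in this pair. Writing $f(\phi)=f(0)+\int_0^1Df(\lambda\phi)\phi\dd\lambda$, and similarly for $g$, we obtain
\begin{equation}\label{khas}
2\phi(0)^Tf(\phi)+p|g(\phi)|^2\le L\Big(1+|\phi(0)|^2+\int|\phi|^2\dd\mu\Big).
\end{equation}

We start with a linear estimate. Its last step is the usual Lenglart-type argument behind stochastic Gronwall inequalities.

\begin{lemma}\label{lin}
Let $A_t:\C\to\R^n$ and $C_t:\C\to\R^{n\times d}$ be progressively measurable random linear operators that satisfy \eqref{mono} in place of $Df(\phi)$ and $Dg(\phi)$. Let $0\le s<s'\le T$. Suppose that a continuous adapted process $\eta$ on $[-\tau,s']$ equals a deterministic path $v$ on $[-\tau,s]$ and solves
\begin{equation}\label{lineq}
\mathrm d\eta(t)=(A_t\eta_t+h_1(t))\dd t+(C_t\eta_t+h_2(t))\dd B(t),\qquad t\in[s,s'].
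\end{equation}
Then for $p\ge1$ we have $\|\eta\|_p\le La$, where $a=\|v\|+\sup_t(\|h_1(t)\|_{2p}+\|h_2(t)\|_{2p})$.
\end{lemma}

\begin{proof}
Put $q=2p$. By It\^o's formula, \eqref{mono} and Young's inequality, the drift of $|\eta(t)|^q$ is at most
\begin{align*}
&\frac q2|\eta(t)|^{q-2}\Big(2\eta(t)^TA_t\eta_t+2(q-1)|C_t\eta_t|^2+2|\eta(t)||h_1|+2(q-1)|h_2|^2\Big)\\
&\qquad\le L\Big(|\eta(t)|^q+\int|\eta(t+\theta)|^q\mu(\mathrm d\theta)+|h_1|^q+|h_2|^q\Big).
\end{align*}
For $\rho>a$ let $\vartheta$ be the first time at which $|\eta|=\rho$. The bounded function $m(t)=\sup_{t'\le t}\E|\eta(t'\wedge\vartheta)|^q$ satisfies $m(t)\le La^q+L\int_s^tm(t')\dd t'$. Gronwall's inequality gives $\PP(\|\eta\|\ge\rho)\le La^q\rho^{-q}$. Integrate this against $p\rho^{p-1}\dd\rho$ over $\rho>a$.
\end{proof}

To keep track of derivatives we use the following term. Let $\Theta$ assign a random vector or path to each $y$ in one of our path spaces. We say that $\Theta$ has \emph{size} $a$ if, for every $p\ge1$, it is infinitely differentiable as a map into $L^p$ and
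\[
\|D^j\Theta(y)[v_1,\dots,v_j]\|_p\le La(1+\|y\|)^L\|v_1\|\cdots\|v_j\|,\qquad j\ge0.
\]
Deterministic maps are included. We use two rules.
\begin{itemize}
\item[(R1)] If $\Psi$ is deterministic of size $a$, $\Theta$ has size $1$, and $\Theta_i$ has size $a_i$, then $D^j\Psi(\Theta)[\Theta_1,\dots,\Theta_j]$ has size $aa_1\cdots a_j$, for each $j\ge0$.
\item[(R2)] Taking expectations preserves size. If an adapted integrand has size $a$ uniformly in $t\in I_l$, then its indefinite integrals on $I_l$ against $\mathrm dt$ and $\mathrm dB$ have sizes $\Delta a$ and $\sqrt\Delta\,a$.
\end{itemize}
Rule (R1) is the chain and product rule, justified in every $L^p$ by Taylor's formula and H\"older's inequality. Rule (R2) follows from the inequalities of Minkowski and Burkholder--Davis--Gundy.

For $y\in\X_k$, let $X^{k,y}$ equal $y$ on $[-\tau,t_k]$ and solve the equation in \eqref{sfde} on $[t_k,T]$.

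\begin{lemma}\label{flow}
The process $X^{k,y}$ exists and is unique, and $y\mapsto X^{k,y}$ has size $1$.
\end{lemma}

\begin{proof}
The coefficients are Lipschitz on bounded sets, so there is a unique maximal solution $X$. It solves \eqref{lineq} with $A_t=\int_0^1Df(\lambda X_t)\dd\lambda$, the analogous $C_t$, and $(h_1,h_2)=(f(0),g(0))$. The proof of Lemma \ref{lin} uses only stopped processes. It therefore excludes explosion and gives $\|X\|_p\le L(1+\|y\|)$. Averaging between two solutions gives in the same way $\|X^{k,y+v}-X^{k,y}\|_p\le L\|v\|$.

Put $\eta^0(y)=X$. For $j\ge1$ let $\eta^j(y)[v_1,\dots,v_j]$ solve the equation obtained by differentiating formally $j$ times. This is \eqref{lineq} with $A_t=Df(X_t)$ and $C_t=Dg(X_t)$. The initial path is $v_1$ for $j=1$ and zero for $j\ge2$. The term $h_1$ is a finite sum of expressions
\[
D^if(X_t)[\eta^{j_1}_t,\dots,\eta^{j_i}_t],\qquad i\ge2,\quad j_1,\dots,j_i\ge1,\quad j_1+\dots+j_i=j,
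\]
and $h_2$ has the same form with $g$. Lemma \ref{lin} and induction give $\|\eta^j\|_p\le L(1+\|y\|)^L\prod_i\|v_i\|$.

Now let $\|v\|\le1$ and $\|v_i\|\le1$. The differences
\[
\eta^j(y+v)-\eta^j(y)\quad(j\ge1),\qquad \eta^j(y+v)-\eta^j(y)-\eta^{j+1}(y)[\,\cdot\,,v]\quad(j\ge0)
\]
solve \eqref{lineq} with the same $A_t,C_t$ and zero initial path. By Taylor's formula and induction on $j$, their forcing terms are bounded in every $L^p$ by $L(1+\|y\|)^L\|v\|$ and $L(1+\|y\|)^L\|v\|^2$, respectively. Lemma \ref{lin} transfers these bounds to the differences. Hence $\eta^{j+1}$ is the derivative of $\eta^j$.
\end{proof}

For $y\in\X_k$ define
\[
u_k(y)=\E F(X^{k,y}),\qquad \Phi_k(y)=X^{k,y}(\cdot\wedge t_{k+1})\in\X_{k+1}.
\]
Both maps have size $1$, and $\Phi_k(y)-y$ has size $\sqrt\Delta$ by (R2). Pathwise uniqueness gives
\begin{equation}\label{markov}
u_k(y)=\E u_{k+1}(\Phi_k(y)),\qquad u_N=F,\qquad u_0(\xi)=\E F(x).
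\end{equation}

The next result says that the shape of the path inside one step has little influence on $u_{k+1}$. A mean-square estimate would only give $\sqrt\Delta$ in place of $\Delta$, because a delay can carry this shape into the stochastic integral.

\begin{theorem}\label{loc}
Let $e\in\X$ vanish outside $(t_k,t_{k+1})$, with $\|e\|\le1$. Then $y\mapsto Du_{k+1}(y)e$ has size
\[
w_k:=\Delta+\nu(I_k)
\]
on $\X_{k+1}$. Moreover $\sum_kw_k\le T+2$.
\end{theorem}

\begin{proof}
Fix $l$ with $k+1\le l<N$, and note that $e\in\X_l$. For $t\in I_l$ we have
\[
\int|e_t|\dd\mu\le\pi_l:=\mu([t_k-t_{l+1},\,t_{k+1}-t_l]).
\]
No point lies in more than three of these intervals, so $\sum_l\pi_l\le3$.

For $y\in\X_l$ let $X=X^{l,y}$ and $\zeta(y)=D\Phi_l(y)e-e$. On $I_l$ the process $\zeta$ solves \eqref{lineq} with zero initial path and
\[
A_t=Df(X_t),\quad C_t=Dg(X_t),\quad h_1(t)=Df(X_t)e_t,\quad h_2(t)=Dg(X_t)e_t.
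\]
By \eqref{dom} and (R1), $h_1$ and $h_2$ have size $\pi_l$. Each $y$-derivative of $\zeta$ solves \eqref{lineq} with the same operators. Its forcing consists of derivatives of $h_1,h_2$ and of terms linear in lower derivatives of $\zeta$. Lemma \ref{lin} and induction show that $\zeta$ has size $\pi_l$.

Both integrands in the equation for $\zeta$ thus have size $\pi_l$. By (R2), $\zeta=\zeta'+\zeta''$, where the drift part $\zeta'$ has size $\Delta\pi_l$, and the martingale part $\zeta''$ has size $\sqrt\Delta\,\pi_l$ and mean zero. Since $\E Du_{l+1}(y)\zeta''=0$, we get
\begin{align*}
\varrho_l(y)&:=\E Du_{l+1}(\Phi_l(y))\zeta\\
&\phantom{:}=\E Du_{l+1}(\Phi_l(y))\zeta'+\int_0^1\E D^2u_{l+1}\big(y+\lambda(\Phi_l(y)-y)\big)[\Phi_l(y)-y,\zeta'']\dd\lambda .
\end{align*}
By (R1), $\varrho_l$ has size $\Delta\pi_l$.

Differentiating \eqref{markov} gives $Du_l(y)e=\E Du_{l+1}(\Phi_l(y))e+\varrho_l(y)$. By iteration,
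\[
Du_{k+1}(y)e=\E DF(X^{k+1,y})e+\sum_{l=k+1}^{N-1}\E\varrho_l\big(X^{k+1,y}(\cdot\wedge t_l)\big).
\]
The first term has size $\nu(I_k)$ by (A4), and the sum has size $\Delta$. Finally, no point lies in more than two of the $I_k$, which gives the bound on $\sum_kw_k$.
\end{proof}

\section{Numerical scheme and weak convergence}\label{S3}

The scheme is built from four ingredients.

\emph{Ramps.} Fix an integer $M\ge N^6$ and let $\varepsilon=\Delta/M$. For $s\in[i\varepsilon,(i+1)\varepsilon)$, let $r_s:[-\tau,T]\to[0,1]$ equal $0$ up to time $i\varepsilon$, equal $1$ from time $(i+1)\varepsilon$ on, and be linear in between. This is a continuous substitute for a unit jump at $s$. The value of $M$ affects neither the number of operations nor the constants $L$.

\emph{Difference operators.} For a smooth map $\Psi$ on paths, write $v_0=r_sf(y_s)$ and $v_\alpha=r_sg_\alpha(y_s)$, and set
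\[
\partial_s^\alpha\Psi(y)=D\Psi(y)v_\alpha,\qquad
\LL_s\Psi(y)=D\Psi(y)v_0+\frac12\sum_\alpha D^2\Psi(y)[v_\alpha,v_\alpha].
\]
The scheme uses the difference versions
\begin{align*}
\tilde\partial_s^\alpha\Psi(y)&=\frac{\Psi(y+\sqrt\Delta v_\alpha)-\Psi(y-\sqrt\Delta v_\alpha)}{2\sqrt\Delta},\\
\tilde\LL_s\Psi(y)&=\frac{\Psi(y+\Delta v_0)-\Psi(y)}{\Delta}+\sum_\alpha\frac{\Psi(y+\sqrt\Delta v_\alpha)-2\Psi(y)+\Psi(y-\sqrt\Delta v_\alpha)}{2\Delta}.
\end{align*}
They are applied to $f^t(y)=f(y_t)$ and $g^t_\alpha(y)=g_\alpha(y_t)$.

\emph{Noise.} Let $G$ be a standard Gaussian vector in $\R^d$, and let $U$ be independent of $G$ and uniform on $\{-1,1\}^d$. Put
\begin{equation}\label{noise}
\begin{gathered}
H=\frac{|G|^{d/2}}{(\E|G|^d)^{1/2}}\,U,\qquad G_1=G-H,\qquad G_2=G+H,\\
J^{\alpha\beta}=\tfrac12(G^\alpha G^\beta-\delta_{\alpha\beta})+\tfrac14(G^\alpha H^\beta-G^\beta H^\alpha).
\end{gathered}
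\end{equation}

\emph{Truncation.} Fix $\gamma\ge1$ such that $f$, $g$ and their first two derivatives are bounded by $L(1+\|\phi\|)^\gamma$. Let $\Lambda$ be the radial projection of $\R^n$ onto the closed ball of radius
\[
R=\|\xi\|+\Delta^{-1/(6\gamma)}.
\]

We now define paths $Y^k\in\X_k$, starting from $Y^0=\xi$. In step $k$, draw a fresh copy of $(G,H)$ and, independently, two independent uniform points of $I_k$, ordered as $S_1\le S_2$. With $y=Y^k$, compute
\begin{equation}\label{coef}
\begin{gathered}
b_i=f(y_{S_i}),\qquad\sigma_i=g(y_{S_i}),\qquad m_{\alpha\beta}=\tilde\partial^\alpha_{S_1}g_\beta^{S_2}(y),\\
c_0=\tilde\LL_{S_1}f^{S_2}(y),\qquad c_{1\alpha}=\tilde\partial_{S_1}^\alpha f^{S_2}(y),\qquad c_{2\alpha}=\tilde\LL_{S_1}g_\alpha^{S_2}(y).
\end{gathered}
\end{equation}
For $i=1,2$, the columns of the matrices $\sigma_i$ and $c_i$ are $\sigma_{i\alpha}$ and $c_{i\alpha}$. Put
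\begin{equation}\label{z}
\begin{split}
z_1&=\frac\Delta2b_1+\frac{\sqrt\Delta}2\sigma_1G_1,\\
z_2&=\frac\Delta2b_2+\frac{\sqrt\Delta}2\sigma_2G_2+\Delta\sum_{\alpha,\beta}m_{\alpha\beta}J^{\alpha\beta}+\frac{\Delta^{3/2}}2(c_1G_1+c_2G_2)+\frac{\Delta^2}2c_0.
\end{split}
\end{equation}
With $a_k=Y^k(t_k)$, the update is
\begin{equation}\label{scheme}
Y^{k+1}=Y^k+r_{S_1}\big(\Lambda(a_k+z_1)-a_k\big)+r_{S_2}\big(\Lambda(a_k+z_1+z_2)-\Lambda(a_k+z_1)\big).
\end{equation}
The numerical solution is $Y=Y^N$. It has at most $5N$ linear pieces on $[0,T]$, and $Y^k=Y(\cdot\wedge t_k)$. Since $r_{S_1}\ge r_{S_2}$, its values are convex combinations of points of the ball, so $\|Y\|\le R$. Each step evaluates $(f,g)$ at $2d+3$ segments, and we take these evaluations to be exact.

\subsection{Moment bounds for the numerical solution}

Let $\mathcal G_k$ be generated by the random variables of the steps before step $k$. Let $Z_k$ be the value of $|z_1|+|z_2|$ in step $k$. Since $\Lambda$ is $1$-Lipschitz and fixes $a_k$,
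\begin{equation}\label{cell}
\sup_{t\in I_k}|Y(t)-a_k|\le Z_k.
\end{equation}

\begin{theorem}\label{mom}
For every $p\ge1$ and every $k$,
\[
\|Y\|_p\le L,\qquad \|Z_k\|_p\le L\sqrt\Delta,\qquad \sup_{|t-s|\le\Delta}\|Y^k(t)-Y^k(s)\|_p\le L\sqrt\Delta .
\]
\end{theorem}

\begin{proof}
It suffices to treat integers $p\ge3$. By the choice of $R$, $|b_i|+|\sigma_i|\le L\Delta^{-1/6}$. All arguments in \eqref{coef} then have norm at most $R+L$, and the mean value theorem gives
\[
|m_{\alpha\beta}|\le L\Delta^{-1/3},\qquad |c_0|+|c_1|+|c_2|\le L\Delta^{-1/2}.
\]
Let $\E'$ denote expectation over $(G,H)$ only, and put $z=z_1+z_2$. In every $L^q$ norm with respect to $\E'$, the terms $\frac12\sqrt\Delta\sigma_iG_i$ in \eqref{z} are at most $L\Delta^{1/3}$, and all other terms are at most $L\Delta^{2/3}$. Also $G_i$ and $J$ are centred, and $\E G_iG_j^T=2\delta_{ij}I$. Hence
\begin{equation}\label{crude}
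\begin{gathered}
\E'Z_k^q\le L\Delta^{q/3},\\
\Big|\E'z-\frac\Delta2(b_1+b_2)\Big|+\Big|\E'zz^T-\frac\Delta2(\sigma_1\sigma_1^T+\sigma_2\sigma_2^T)\Big|\le L\Delta.
\end{gathered}
\end{equation}

Let $\Gamma(a)=(1+|a|^2)^p$. Truncation does not increase $\Gamma$. Taylor's formula with third-order remainder and \eqref{crude} give
\[
\E'\Gamma(a_{k+1})\le(1+L\Delta)\Gamma(a_k)+\frac{p\Delta}2(1+|a_k|^2)^{p-1}\sum_{i=1}^2\big(2a_k^Tb_i+(2p-1)|\sigma_i|^2\big).
\]
Since $Y^k(S_i)=a_k$, we can apply \eqref{khas} and Young's inequality. Averaging over $S_1,S_2$ yields
\begin{equation}\label{super}
\begin{gathered}
\E[\Gamma(a_{k+1})\mid\mathcal G_k]\le\Gamma(a_k)+L\Delta\,\Xi_k,\\
\Xi_k=\Gamma(a_k)+\frac1\Delta\int_{I_k}\!\int\Gamma(Y^k(t+\theta))\,\mu(\mathrm d\theta)\dd t.
\end{gathered}
\end{equation}
By \eqref{cell} and \eqref{crude}, $\E\Xi_k\le L\max_{l\le k}\E\Gamma(a_l)$. The discrete Gronwall inequality then gives $\E\Gamma(a_k)+\E\Xi_k\le L$.

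By \eqref{super}, $\Gamma(a_k)-L\Delta\sum_{l<k}\Xi_l$ is a supermartingale. Optional stopping gives $\PP(\max_k|a_k|\ge\rho)\le L\rho^{-2p}$, so $\E\max_k|a_k|^p\le L$. Moreover $\E\max_kZ_k^p\le LN\Delta^{p/3}\le L$. With \eqref{cell} this proves the first bound.

The coefficients \eqref{coef} are also bounded by $L(1+\|Y^k\|)^L$, so the second bound follows from the first and \eqref{z}. An interval of length at most $\Delta$ is covered by two of the intervals $[-\tau,0],I_0,I_1,\dots$. The third bound therefore follows from \eqref{cell} and (A3).
\end{proof}

\subsection{The error of one step}

Throughout this subsection we fix $k$ and $y\in\X_k$, and put $W=u_{k+1}$. The symbol $O(a)$ denotes a quantity bounded by $L(1+\|y\|)^La$. We first expand the exact step.

\begin{lemma}\label{exact}
With the expectation taken over $S_1,S_2$,
\[
u_k(y)=W(y)+\frac\Delta2\E\big[\LL_{S_1}W(y)+\LL_{S_2}W(y)\big]+\frac{\Delta^2}2\E\big[\LL_{S_1}\LL_{S_2}W(y)\big]+O(\Delta^3).
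\]
\end{lemma}

\begin{proof}
Let $X=X^{k,y}$, and for $t\in I_k$ define the random path
\[
P^t=y+\int_{t_k}^tr_s\dd X(s)\in\X_{k+1}.
\]
On $[t_k,T]$ it is the linear interpolant of $X(\cdot\wedge t)$ on the grid of mesh $\varepsilon$. Thus $\|P^t\|\le\|X\|$ and $\|P^t-X(\cdot\wedge t)\|\le\varpi$, where $\varpi$ is the largest oscillation of $X$ on the $M$ small intervals in $I_k$. For $p\ge12$, the Burkholder--Davis--Gundy inequality gives
\[
\|\varpi\|_p=O(M^{1/p}\varepsilon^{1/2})=O(\Delta^{1/2}M^{-5/12})=O(\Delta^3).
\]

The process $t\mapsto P^t$ is an It\^o process in a finite-dimensional affine space. Let $\Psi$ be deterministic of size $1$ on $\X_{k+1}$. Apply It\^o's formula, and then replace $f(X_s),g(X_s)$ by $f^s(P^s),g^s(P^s)$ using the bound on $\varpi$. This gives
\begin{equation}\label{dynkin}
\E\Psi(P^t)=\Psi(y)+\int_{t_k}^t\E\LL_s\Psi(P^s)\dd s+O(\Delta^4).
\end{equation}
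The map $\LL_s\Psi$ again has size $1$, uniformly in $s$. Three applications of \eqref{dynkin} therefore give
\[
\E W(P^{t_{k+1}})=W(y)+\int_{I_k}\LL_tW(y)\dd t+\int_{I_k}\int_{t_k}^t\LL_s\LL_tW(y)\dd s\dd t+O(\Delta^3).
\]
By \eqref{markov} and the bound on $\varpi$, the left side is $u_k(y)+O(\Delta^3)$. The claim follows because $(S_1,S_2)$ has density $2/\Delta^2$ on $\{t_k\le s\le t\le t_{k+1}\}$.
\end{proof}

The dependence of $H$ on $G$ in \eqref{noise} is chosen so that the next identities hold together.

\begin{lemma}\label{noiselem}
The law of $(G,H)$ is invariant under a change of sign of either vector. Moreover $\E G_iG_j^T=2\delta_{ij}I$, $\E J^{\alpha\beta}=0$, and
\begin{align*}
\E[G^{\alpha'}G^{\beta'}J^{\alpha\beta}]&=\tfrac12(\delta_{\alpha\alpha'}\delta_{\beta\beta'}+\delta_{\alpha\beta'}\delta_{\beta\alpha'}),\\
\E[G^{\alpha'}H^{\beta'}J^{\alpha\beta}]&=\tfrac12(\delta_{\alpha\alpha'}\delta_{\beta\beta'}-\delta_{\alpha\beta'}\delta_{\beta\alpha'}),\\
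\E[J^{\alpha'\beta'}J^{\alpha\beta}]&=\tfrac12\delta_{\alpha\alpha'}\delta_{\beta\beta'}.
\end{align*}
\end{lemma}

\begin{proof}
The symmetries and $\E HH^T=I$ are immediate, and they give the first assertions. Since $\E|G|^{d+2}=2d\,\E|G|^d$, rotational invariance gives
\[
\E[G^\alpha G^{\alpha'}H^\beta H^{\beta'}]=2\delta_{\alpha\alpha'}\delta_{\beta\beta'}.
\]
Terms that are odd in $H$ have mean zero. The first identity of the lemma now follows from the Gaussian fourth moments, and the second from the last display. The third follows from these two by inserting the definition of $J^{\alpha'\beta'}$.
\end{proof}

\begin{lemma}\label{local}
Let $V=r_{S_1}z_1+r_{S_2}z_2$ be the untruncated increment computed from $y$, and let
\[
\omega(y)=\int|y(S_2+\theta)-y(S_1+\theta)|\,\mu(\mathrm d\theta).
\]
Then $\E W(y+V)-u_k(y)=O\big(\Delta^2w_k+\Delta^2\E\omega(y)^2\big)$.
\end{lemma}

\begin{proof}
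Fix $S_1,S_2$, and let $\E'$ again denote expectation over $(G,H)$.

\emph{Step 1: expansion of the numerical step.} Write $V=\sum_{j=1}^4\Delta^{j/2}V_j$, where
\begin{align*}
V_1&=\tfrac12\sum_{i=1}^2r_{S_i}\sigma_iG_i,&
V_2&=\tfrac12\sum_{i=1}^2r_{S_i}b_i+r_{S_2}\sum_{\alpha,\beta}m_{\alpha\beta}J^{\alpha\beta},\\
V_3&=\tfrac12r_{S_2}\sum_{i=1}^2c_iG_i,&V_4&=\tfrac12r_{S_2}c_0.
\end{align*}
All coefficients are $O(1)$. Expand $W(y+V)$ to fifth order; the remainder has expectation $O(\Delta^3)$. Under $(G,H)\mapsto(-G,-H)$, the term $V_j$ is multiplied by $(-1)^j$. So all odd powers of $\sqrt\Delta$ have mean zero, and
\[
\E'W(y+V)=W(y)+\Delta Q_1+\Delta^2Q_2+O(\Delta^3).
\]
Here, with all derivatives taken at $y$,
\begin{align*}
Q_1&=\E'\big(DW[V_2]+\tfrac12D^2W[V_1,V_1]\big),\\
2Q_2&=\E'\big(2DW[V_4]+2D^2W[V_1,V_3]+D^2W[V_2,V_2]\\
&\qquad\quad+D^3W[V_1,V_1,V_2]+\tfrac1{12}D^4W[V_1,V_1,V_1,V_1]\big).
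\end{align*}
Lemma \ref{noiselem} gives exactly $Q_1=\frac12(\LL_{S_1}W+\LL_{S_2}W)(y)$. In view of Lemma \ref{exact} and $\Delta\le w_k$, it remains to prove
\begin{equation}\label{goal}
2Q_2=\LL_{S_1}\LL_{S_2}W(y)+O(w_k+\omega^2).
\end{equation}

\emph{Step 2: removal of the ramps.} Let $\chi$ equal $0$ up to $t_k$, equal $1$ from $t_{k+1}$ on, and be linear on $I_k$. Define symmetric forms on $\R^n$ by
\[
W_j[e_1,\dots,e_j]=D^jW(y)[\chi e_1,\dots,\chi e_j].
\]
For $s\in[t_k,t_{k+1})$, the function $r_s-\chi$ vanishes outside $(t_k,t_{k+1})$ and is bounded by $1$. Replacing one ramp at a time and using Theorem \ref{loc}, we get for $j\le4$ and $s_i\in[t_k,t_{k+1})$
\begin{equation}\label{replace}
D^jW(y)[r_{s_1}e_1,\dots,r_{s_j}e_j]=W_j[e_1,\dots,e_j]+O(w_k|e_1|\cdots|e_j|).
\end{equation}

\emph{Step 3: the exact second-order term.} In the rest of the proof we sum over $\alpha$ and $\beta$ wherever they are repeated. By Taylor's formula, $m_{\alpha\beta},c_0,c_1,c_2$ differ by $O(\Delta)$ from the expressions obtained by deleting the tildes in \eqref{coef}. We apply the product rule
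\[
\LL_s(\Psi_1\Psi_2)=(\LL_s\Psi_1)\Psi_2+\Psi_1\LL_s\Psi_2+\partial_s^\alpha\Psi_1\,\partial_s^\alpha\Psi_2
\]
to $\LL_{S_2}W=DW[r_{S_2}f^{S_2}]+\frac12D^2W[r_{S_2}g_\beta^{S_2},r_{S_2}g_\beta^{S_2}]$. Together with \eqref{replace}, this gives
\begin{equation}\label{LL}
\begin{split}
\LL_{S_1}\LL_{S_2}W(y)={}&\Pi+W_1[c_0]+\sum_{i=1}^2W_2[\sigma_{i\alpha},c_{i\alpha}]+\tfrac12W_2[m_{\alpha\beta},m_{\alpha\beta}]\\
&+W_3[\sigma_{1\alpha},\sigma_{2\beta},m_{\alpha\beta}]+O(w_k),
\end{split}
\end{equation}
where
\[
\Pi=W_2[b_1,b_2]+\tfrac12W_3[\sigma_{1\alpha},\sigma_{1\alpha},b_2]+\tfrac12W_3[\sigma_{2\alpha},\sigma_{2\alpha},b_1]+\tfrac14W_4[\sigma_{1\alpha},\sigma_{1\alpha},\sigma_{2\beta},\sigma_{2\beta}].
\]
Put $\bar b=(b_1+b_2)/2$ and $\hat b=(b_2-b_1)/2$, and define $\bar\sigma,\hat\sigma$ likewise. By (A1), $|\hat b|+|\hat\sigma|=O(\omega)$. The polynomial $\Pi$ is unchanged when the indices $1$ and $2$ are exchanged, so it is even in $(\hat b,\hat\sigma)$. Therefore
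\begin{equation}\label{Pi}
\Pi=W_2[\bar b,\bar b]+W_3[\bar\sigma_\alpha,\bar\sigma_\alpha,\bar b]+\tfrac14W_4[\bar\sigma_\alpha,\bar\sigma_\alpha,\bar\sigma_\beta,\bar\sigma_\beta]+O(\omega^2).
\end{equation}

\emph{Step 4: the numerical second-order term.} By \eqref{replace}, at a cost $O(w_k)$ we may replace $D^jW$ in $Q_2$ by $W_j$, and $V_1,\dots,V_4$ by the vectors
\begin{gather*}
\bar V_1=\tfrac12(\sigma_1G_1+\sigma_2G_2)=\bar\sigma G+\hat\sigma H,\qquad \bar V_2=\bar b+m_{\alpha\beta}J^{\alpha\beta},\\
\bar V_3=\tfrac12(c_1G_1+c_2G_2),\qquad \bar V_4=\tfrac12c_0.
\end{gather*}
Lemma \ref{noiselem} gives
\begin{align*}
\E'\big(2W_1[\bar V_4]+2W_2[\bar V_1,\bar V_3]\big)&=W_1[c_0]+\sum_{i=1}^2W_2[\sigma_{i\alpha},c_{i\alpha}],\\
\E'W_2[\bar V_2,\bar V_2]&=W_2[\bar b,\bar b]+\tfrac12W_2[m_{\alpha\beta},m_{\alpha\beta}],\\
\E'W_3[\bar V_1,\bar V_1,\bar b]&=W_3[\bar\sigma_\alpha,\bar\sigma_\alpha,\bar b]+O(\omega^2),\\
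\tfrac1{12}\E'W_4[\bar V_1,\bar V_1,\bar V_1,\bar V_1]&=\tfrac14W_4[\bar\sigma_\alpha,\bar\sigma_\alpha,\bar\sigma_\beta,\bar\sigma_\beta]+O(\omega^2).
\end{align*}
In the last two lines, the terms linear in $\hat\sigma$ vanish because they are odd in $H$. In the one remaining term they survive and take the required form:
\begin{align*}
&\E'W_3[\bar V_1,\bar V_1,m_{\alpha\beta}J^{\alpha\beta}]\\
&\quad=W_3[\bar\sigma_\alpha,\bar\sigma_\beta,m_{\alpha\beta}]+W_3[\bar\sigma_\alpha,\hat\sigma_\beta,m_{\alpha\beta}]-W_3[\hat\sigma_\alpha,\bar\sigma_\beta,m_{\alpha\beta}]+O(\omega^2)\\
&\quad=W_3[\sigma_{1\alpha},\sigma_{2\beta},m_{\alpha\beta}]+O(\omega^2),
\end{align*}
since $\sigma_1=\bar\sigma-\hat\sigma$ and $\sigma_2=\bar\sigma+\hat\sigma$. Adding these five identities and comparing with \eqref{LL} and \eqref{Pi} proves \eqref{goal}.
\end{proof}

\subsection{Weak convergence rate}

We sum the one-step errors by the usual telescoping argument.

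\begin{theorem}\label{main}
Under \textup{(A1)--(A4)}, the solution $x$ of \eqref{sfde} and the numerical solution $Y$ of \eqref{coef}--\eqref{scheme} satisfy
\[
|\E F(Y)-\E F(x)|\le L\Delta^2
\]
for all $N\ge T$ and $M\ge N^6$. The constant $L$ does not depend on $N$, $M$, $\mu$ or $\nu$.
\end{theorem}

\begin{proof}
Let $V^k$ be the untruncated increment in step $k$. By \eqref{markov},
\begin{align*}
\E F(Y)-\E F(x)={}&\sum_{k=0}^{N-1}\E\big[u_{k+1}(Y^{k+1})-u_{k+1}(Y^k+V^k)\big]\\
&+\sum_{k=0}^{N-1}\E\big[u_{k+1}(Y^k+V^k)-u_k(Y^k)\big].
\end{align*}
We have $Y^{k+1}=Y^k+V^k$ unless $|a_k|+Z_k>R$. By Theorem \ref{mom}, this event has probability at most $LR^{-36\gamma}\le L\Delta^6$. The same theorem bounds all moments of $\|Y^{k+1}\|$ and $\|Y^k+V^k\|$, and $u_{k+1}$ grows polynomially. By the Cauchy--Schwarz inequality, each term of the first sum is at most $L\Delta^3$ in absolute value.

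For the second sum, condition on $\mathcal G_k$ and apply Lemma \ref{local}. The $k$th term is bounded by
\[
L\Delta^2\,\E\big[(1+\|Y^k\|)^L(w_k+\omega(Y^k)^2)\big]\le L\Delta^2\big(w_k+\|\omega(Y^k)\|_4^2\big).
\]
The times $S_1,S_2$ are independent of $Y^k$ and at most $\Delta$ apart. So Minkowski's inequality and Theorem \ref{mom} give $\|\omega(Y^k)\|_4\le L\sqrt\Delta$. The total error is thus at most $L\Delta^2\sum_k(w_k+\Delta)\le L\Delta^2$.
\end{proof}

\begin{remark}
Take $F(y)=h(y(t))$ with $h$ as in Remark \ref{form}. Since $L$ does not depend on $\nu$, we obtain $\sup_{t\le T}|\E h(Y(t))-\E h(x(t))|\le L\Delta^2$, including at times between the grid points.
\end{remark}

\begin{remark}
If $f$, $g$ and $F$ have the form in Remark \ref{form}, they are defined on all bounded Borel paths, and the ramps can be replaced by the jumps $\mathbf 1_{[s,T]}$. Indeed, $r_s(t)\to\mathbf 1_{[s,T]}(t)$ for $t\ne s$ as $M\to\infty$. Almost surely no sampled time is an atom of $\nu$, and no difference of two distinct sampled times is an atom of $\mu$. By induction over the steps, the coefficients \eqref{coef} and $F(Y)$ converge almost surely. As $\|Y\|\le R$, the estimate of Theorem \ref{main} passes to the limit.
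\end{remark}

\section{Optimality of the order}\label{S4}

The first lower bound holds already for Brownian motion, and it puts no restriction on how the approximation is generated. Strong approximation by splines with free knots was studied in \cite{CMR}. For the weak error, the point is that a path with few knots can have the correct local variance only if its local fourth moment is too large.

\begin{theorem}\label{low1}
Let $n=d=T=1$, $f=0$, $g=1$ and $\xi=0$, so that $x=B$ on $[0,1]$. Let $\hat Y$ be a random element of $\X$ that is piecewise polynomial of degree at most $q$ on $[0,1]$, with at most $N$ knots in expectation. Then there is a functional $F$ that satisfies \textup{(A4)} with $K_j=24$ for all $j$, and for which
\[
|\E F(\hat Y)-\E F(x)|\ge c_qN^{-2}.
\]
If the knots are deterministic, $N^{-2}$ can be replaced by $N^{-1}$. The constant $c_q>0$ depends only on $q$.
\end{theorem}

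\begin{proof}
Divide $[0,1]$ into $N'=24N$ equal intervals. On the $i$th interval consider the normalized difference of order $q+1$,
\[
\ell_i(y)=2^{-q-1}\sum_{j=0}^{q+1}(-1)^j\binom{q+1}{j}\,y\Big(\frac{i-1}{N'}+\frac{j}{(q+1)N'}\Big).
\]
The absolute values of its coefficients define a probability measure $\nu_i$, and $|\ell_i(y)|\le\int|y|\dd\nu_i$. Hence
\[
F_2=\frac1{N'}\sum_i\ell_i^2,\qquad F_4=\frac1{N'}\sum_i\ell_i^4
\]
satisfy (A4) with $K_j=24$ and $\nu=\sum_i\nu_i/N'$. By Brownian scaling, $\ell_i(B)$ is a centred Gaussian variable of variance $v=v_q/N'$, where $v_q>0$ depends only on $q$. Thus $\E F_2(x)=v$ and $\E F_4(x)=3v^2$.

We have $\ell_i(\hat Y)=0$ unless the interior of the $i$th interval contains a knot. The Cauchy--Schwarz inequality on $\Omega\times\{1,\dots,N'\}$ therefore gives
\[
\big(\E F_2(\hat Y)\big)^2\le\frac N{N'}\,\E F_4(\hat Y)=\frac1{24}\E F_4(\hat Y).
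\]
If $\E F_2(\hat Y)<v/2$, the error for $F_2$ exceeds $v/2$. Otherwise $\E F_4(\hat Y)\ge6v^2$, and the error for $F_4$ is at least $3v^2$. This proves the first claim.

If the knots are deterministic, keep in $F_2$ only the intervals without an interior knot. The resulting functional vanishes at $\hat Y$, while its expectation at $x$ is at least $23v/24$.
\end{proof}

The second bound concerns functions of the terminal value. Its proof is Bakhvalov's argument for randomized quadrature; see \cite{Nov}.

\begin{theorem}\label{low2}
Consider the scalar equation $\mathrm dx(t)=x(t-1)\dd t$ on $[0,1]$. Suppose that a randomized algorithm reads at most $N$ values of $\xi$, possibly adaptively, and returns a square-integrable random variable $\hat y$. Then there is an initial path with $\xi(0)=0$ and $|\xi(t)-\xi(s)|\le|t-s|^{1/2}$ for which
\[
\max_{j=1,2}|\E\hat y^j-x(1)^j|\ge\frac1{256N^2}.
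\]
\end{theorem}

\begin{proof}
Divide $[-1,0]$ into $2N$ intervals of length $h=1/(2N)$. On each of them let $\xi$ be a symmetric tent of height $\pm\sqrt h/2$, with independent uniform signs. Then
\[
|\xi(t)-\xi(s)|\le\min\{|t-s|/\sqrt h,\sqrt h\}\le|t-s|^{1/2}.
\]
The value $a=x(1)=\int_{-1}^0\xi(\theta)\dd\theta$ is a sum of $2N$ terms $\pm h^{3/2}/4$, and $|a|\le1/2$.

Condition on the internal randomness of the algorithm and on the values it has read. At least $N$ signs remain independent and uniform. Hence, averaged over the signs,
\[
\E(\hat y-a)^2\ge\frac{Nh^3}{16}=\frac1{128N^2}.
\]
Fix signs for which this inequality holds. The claim follows from $\E(\hat y-a)^2=(\E\hat y^2-a^2)-2a(\E\hat y-a)$.
\end{proof}

Scheme \eqref{scheme} has at most $5N$ pieces, and for the equation in Theorem \ref{low2} it reads $2N+1$ values of $\xi$. By Theorem \ref{main}, both lower bounds of order $N^{-2}$ are therefore attained up to constants.

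\section{Examples}\label{S5}

\begin{example}
Consider \eqref{ex} with $\tau=\sqrt2$ and $\xi(\theta)=\sqrt{|\theta|}$. Hypothesis (A3) holds, and (A1) holds with $\mu=\frac14(\delta_0+\delta_{-1}+\delta_{-\sqrt2}+\kappa)$. For $p\ge1$,
\begin{align*}
&2\psi(0)Df(\phi)\psi+p|Dg(\phi)\psi|^2\\
&\quad\le\big(3+8p\phi(0)^2-10\phi(0)^4\big)\psi(0)^2+\int\psi^2\dd\kappa+2p\,\psi(-1)^2+p\,\psi(-\sqrt2)^2\\
&\quad\le(3+2p^2)\psi(0)^2+8p\int\psi^2\dd\mu,
\end{align*}
which is (A2). We may take $\gamma=5$, so that $R=2^{1/4}+\Delta^{-1/30}$. The scheme uses seven evaluations of $(f,g)$ per step. Theorem \ref{main} gives weak order two, for instance, for
\[
F(y)=y(T)^2,\qquad F(y)=y(s)y(t),\qquad F(y)=\cos\int_0^Ty(t)^2\dd t.
\]
The two discrete delays are incommensurable, and the distributed delay is singular and reaches into the current step for every $\Delta$.
\end{example}

\begin{example}
The effect of the random times can be computed exactly for $x=B$ with $d=1$. The linear interpolant $\bar B$ of $B$ on the grid $\{t_k\}$ satisfies
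\[
\E B(t)^2-\E\bar B(t)^2=\frac{(t-t_k)(t_{k+1}-t)}{\Delta},\qquad t\in I_k.
\]
This equals $\Delta/4$ at the midpoints, although $\bar B$ is exact on the grid.

Let $\breve Y$ be our scheme without truncation. Its increments $z_i=\frac12\sqrt\Delta\,G_i$ are uncorrelated and have variance $\Delta/2$. Hence
\[
\E\breve Y(s)\breve Y(t)=\int_0^Tr_u(s)r_u(t)\dd u,
\]
which is within $\varepsilon$ of $s\wedge t$ for all $s,t\in[0,T]$. So the Brownian covariance is reproduced at all pairs of times, up to the width of the ramps. The error of order $\Delta^2$ required by Theorem \ref{low1} appears in the fourth moments.
\end{example}

\end{document}
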